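\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{cormain}{Corollary \ref{cor:all}}

\def\C{\mathbb{C}} \def\D{\mathbb{D}} \def\P{\mathbb{P}}
\def\Q{\mathbb{Q}} \def\Z{\mathbb{Z}} \def\LL{\mathbf{L}}
\def\BB{\mathcal{B}} \def\CC{\mathcal{C}} \def\EE{\mathcal{E}}
\def\OO{\mathcal{O}} \def\PP{\mathcal{P}}
\DeclareMathOperator{\ad}{ad} \DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH} \DeclareMathOperator{\Db}{D^b}
\DeclareMathOperator{\End}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Ext}{Ext} \DeclareMathOperator{\Hom}{Hom}
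\DeclareMathOperator{\RHom}{RHom} \DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Nm}{Nm} \DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym} \DeclareMathOperator{\td}{td}

\begin{document}

\title{Theta divisors of abelian fourfolds as moduli spaces on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth cubic threefold, and let $\delta$ be an even point of order two in its intermediate Jacobian. We prove that the moduli space of orthogonal semistable objects in the Kuznetsov component $\Ku(X)$ with Chern character $(0,2H,-H^2,-H^3/3)$ and Abel-Jacobi invariant $\delta$ is $\Theta/\{\pm1\}$, where $\Theta$ is the smooth theta divisor of a principally polarized abelian fourfold. Every smooth theta divisor of dimension three occurs.

The abelian fourfold is the one that Donagi attached to $(X,\delta)$ by means of auxiliary curves. Our result identifies his correspondence as a Prym construction for the category $\Ku(X)$. The proof uses triality for orthogonal bundles of rank eight on an orbifold plane.
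\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Riemann described the theta divisor of a Jacobian as a moduli space of line bundles on the curve. For a smooth cubic threefold $X\subset\P^4$ over $\C$ with hyperplane class $H$, the part of the curve is played by the \emph{Kuznetsov component}
\[
\Ku(X)=\{E\in\Db(X): H^*(E)=H^*(E(-H))=0\}.
\]
Bayer, Beentjes, Feyzbakhsh, Hein, Martinelli, Rezaee and Schmidt \cite{BB+} proved the analogue of Riemann's theorem. The stable objects in $\Ku(X)$ of class $v=(0,H,-\frac12H^2,-\frac16H^3)$ form a desingularization of the theta divisor $\Theta_X$ of the intermediate Jacobian $J(X)$.

A curve produces many more theta divisors than that of its Jacobian. Each point of order two defines a Prym variety, whose theta divisor modulo $\pm1$ parametrizes orthogonal bundles of rank two. Donagi \cite{Don87,Don92} discovered that cubic threefolds behave as if they had Prym varieties too. A point $\delta\in J(X)$ of order two is called \emph{even} if it does not lie on $\Theta_X$. To such a point he attached a principally polarized abelian fourfold, related to $J(X)$ by the Schottky-Jung identities, and he proved that this gives a birational map onto the moduli space $\mathcal A_4$. His construction passes through a line on $X$, a plane quintic, and a curve of genus five. In the introduction of \cite{Don92} he asks whether the geometry of the Prym map can be interpreted in terms of moduli of vector bundles.

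In this paper, we construct the theta divisor of Donagi's fourfold directly from $\Ku(X)$. The functor $\D(E)=E^\vee(-H)[1]$ is a duality of $\Ku(X)$, and so one can speak of orthogonal objects (Definition \ref{def:orth}). Let $N_X(\delta)$ be the moduli space of orthogonal semistable objects of class $2v$ with Abel-Jacobi invariant $\delta$.

\begin{thmmain}
For every smooth cubic threefold $X$ and every even $\delta$, there is a principally polarized abelian fourfold $A$ with smooth symmetric theta divisor $\Theta$ such that
\[
N_X(\delta)\cong\Theta/\{\pm1\}.
\]
Moreover, $A$ is the fourfold attached to $(X,\delta)$ by Donagi.
\end{thmmain}

The $120$ singular points of $\Theta/\{\pm1\}$ correspond to the direct sums of two orthogonal objects of class $v$, which take the place of odd theta characteristics. Intermediate Jacobians of cubic threefolds are very special abelian varieties. The fourfolds above are not, and a result of Izadi \cite{Iza95} gives the following consequence.

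\begin{cormain}
Let $\Theta$ be any smooth symmetric theta divisor in a principally polarized abelian fourfold. Then $\Theta/\{\pm1\}$ is a moduli space of orthogonal objects in the Kuznetsov component of a smooth cubic threefold.
\end{cormain}

\subsection*{Proof ideas}
Using \cite{BB+} and deformation theory, we first show that $N_X(\delta)$ is a three-dimensional orbifold that varies locally trivially with $X$. A Riemann-Roch computation identifies its canonical class with a positive multiple of the Bayer-Macr\`i class. This reduces the theorem to finding the birational type of $N_X(\delta)$ for one cubic.

For this we use the root stack $\PP$ of $\P^2$ along a plane quintic. Both $\Ku(X)$ and the derived category of Donagi's curve $C$ embed into twisted derived categories of $\PP$, for two different Brauer classes. A stable point of $N_X(\delta)$ becomes a twisted orthogonal bundle of rank eight. In this rank, the two half-spin bundles again have rank eight, and each of them determines the original bundle. We show that one of them has the Brauer class belonging to $C$, and that its projection to $\Db(C)$ is a rank two bundle coming from the Prym theta divisor.

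\subsection*{Related work}
The correspondence between $(X,\delta)$ and $A$, and its independence of the chosen line, are due to Donagi \cite{Don92}. He derives it from the tetragonal construction, which he describes as a triality for coverings of curves. Izadi \cite{Iza95} realized $X$ inside the linear system $\Gamma_{00}$ of $A$ and determined where the correspondence is defined. The primal cohomology of $\Theta$ was related to the fibers of the Prym map in \cite{IvS95}; see \cite{IW14} for a survey. What is new here is the description of $\Theta$ as a moduli space on $X$.

The categorical embeddings that we use are from \cite{Kuz08,BMMS12}. The description of the Prym theta divisor is Mumford's \cite{Mum74}. Moduli spaces of self-dual Bridgeland semistable complexes are constructed in general in \cite{Bu25}. We do not treat the case in which $\delta$ lies on $\Theta_X$.

\subsection*{Notation}
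\begin{center}
\begin{tabular}{rl}
$X$, $Y$ & a smooth cubic threefold over $\C$, and a hyperplane section\\
$\Theta_X$ & the theta divisor of $J(X)$, translated to be singular at $0$\\
$S$ & the Serre functor of $\Ku(X)$\\
$E^\vee$ & the derived dual of $E$\\
$Q$ & a smooth plane quintic\\
$\langle-,-\rangle$ & the Weil pairing on points of order two, with values in $\Z/2$\\
$\psi^2$ & the second Adams operation, acting as $2^k$ on $H^{2k}$
\end{tabular}
\end{center}

\section{Cubic threefolds and points of order two}

The divisor $\Theta_X$ is symmetric, has multiplicity three at $0$, and is smooth elsewhere \cite{Bea82}. Hence $\Theta_X\cap J(X)[2]$ is the zero set of a quadratic form $q_X$ refining the Weil pairing, and it has $496$ points. The even points are the $528$ points with $q_X=1$.

\begin{lem}\label{lem:120}
An even point $\delta$ is the sum of exactly $120$ unordered pairs of points of $\Theta_X\cap J(X)[2]$. The two points of a pair are distinct and non-zero.
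\end{lem}

\begin{proof}
On $\delta^\perp$ we have $q_X(x+\delta)=q_X(x)+1$, so $q_X$ has $256$ zeros there. The other $240$ zeros are exactly those for which $x+\delta$ is again a zero. The last claim holds because $\delta\notin\Theta_X$.
\end{proof}

Let $Q\subset\P^2$ be a smooth quintic. The theta characteristic $\OO_Q(1)$ defines the quadratic form $q(\xi)=h^0(\xi\otimes\OO_Q(1))+1 \bmod 2$ on $J(Q)[2]$. For $\xi\neq0$, the sheaf $\xi\otimes\OO_Q(1)$ has a symmetric resolution on $\P^2$. This defines a quadric bundle with discriminant $Q$ and associated double cover $\xi$. Recall that $\Prym(Q,\xi)[2]=\xi^\perp/\langle\xi\rangle$.

\begin{prop}[{\cite[Chapter VI]{Bea77}, \cite[Section 5]{Don92}}]\label{prop:quintic}
\leavevmode
\begin{enumerate}
\item If $\eta\neq0$ and $q(\eta)=0$, the quadric bundle is the projection of a smooth cubic threefold $X_\eta$ from a line. We have $J(X_\eta)\cong\Prym(Q,\eta)$, and $q$ induces $q_{X_\eta}$. Every smooth cubic threefold arises in this way.
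\item If $q(\nu)=1$, the quadric bundle is a net of quadrics in $\P^4$. Its base locus is a smooth curve $C_\nu$ of genus five, and $J(C_\nu)\cong\Prym(Q,\nu)$.
\end{enumerate}
\end{prop}

We call $(Q,\eta,\nu)$ a \emph{Donagi triple} if $\eta$ and $\nu$ are as above and $\langle\eta,\nu\rangle=0$. It determines the cubic $X=X_\eta$ with the even point $\delta=\nu\bmod\eta$, and the curve $C=C_\nu$ with the point $\mu=\eta\bmod\nu$ of order two. \emph{Donagi's fourfold} is $\Prym(C,\mu)$. The next result is only needed for Corollary \ref{cor:all}.

\begin{thm}[{\cite{Don92,Iza95}, see \cite[Section 4]{IW14}}]\label{thm:izadi}
Every principally polarized abelian fourfold with smooth theta divisor is Donagi's fourfold of a smooth cubic threefold with an even point.
\end{thm}

We call $Q$ \emph{generic} if its coefficients are algebraically independent over $\Q$. Then $X_\eta$ and $C_\nu$ have no non-trivial automorphisms. The Prym varieties of $C_\nu$ have smooth theta divisors, since the Prym map to $\mathcal A_4$ is dominant.

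Let $\Gamma$ be the group of field automorphisms of $\C$ that fix the coefficients of a generic $Q$. By the monodromy computation in \cite{Bea86}, its image in the automorphism group of $J(Q)[2]$ is $\mathrm O(q)$. The identifications in Proposition \ref{prop:quintic} are algebraic when $J(X)$ is viewed as $\CH^2(X)_{\mathrm{hom}}$, and so they are compatible with $\Gamma$. We will identify points of order two by means of the following Lemma.

\begin{lem}\label{lem:galois}
Let $W\subset J(Q)[2]$ be a two-dimensional subspace on which the Weil pairing vanishes and $q$ does not. Let $0\neq w\in W$. If a coset $\xi+\langle w\rangle$ is preserved by all elements of $\mathrm O(q)$ that fix $W$ pointwise, then $\xi\in W$.
\end{lem}

\begin{proof}
The space $W^\perp$ has dimension ten, and $q=1$ on half of it. Thus $510$ vectors $x\in W^\perp\setminus W$ have $q(x)=1$. They span $W^\perp$, since a hyperplane contains more than two zeros of $q$. For each of them, the transvection $y\mapsto y+\langle x,y\rangle x$ lies in $\mathrm O(q)$ and fixes $W$. It follows that $\langle x,\xi\rangle=0$, and so $\xi\in W^{\perp\perp}=W$.
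\end{proof}

\section{Stability and duality}\label{sec:stability}

In this section, we collect what we need about $\Ku(X)$. The stability conditions constructed in \cite{BMMS12,BLMS23} are Serre-invariant \cite{PY22}, and a Serre-invariant stability condition is unique up to the action of $\widetilde{\mathrm{GL}}^+_2(\mathbb R)$ \cite{FP23}. We fix one. Its central charge $Z$ is injective on the numerical Grothendieck group, which is spanned over $\Q$ by
\[
v=\left(0,H,-\tfrac12H^2,-\tfrac16H^3\right),\qquad u=\left(2,-H,-\tfrac16H^2,\tfrac16H^3\right).
\]
We have $S^3=[5]$, and the six classes $w$ with $\chi(w,w)=-3$ are $\pm v,\pm Sv,\pm S^2v$, see \cite[Section 8]{BB+}. For semistable objects $E,F$ of equal phase, $\Ext^i(E,F)=0$ unless $i\in\{0,1\}$.

If $D$ is the class of a twisted cubic on a hyperplane section $Y$, then $\OO_Y(D-H)$ is stable of class $v$. Let $\CC$ be the abelian category of semistable objects with the phase of these sheaves. The class of an object in $\CC$ is a multiple of $v$. The stack of objects of class $mv$ in $\CC$ is smooth and has a proper good moduli space $M_X(mv)$. The same holds over the base of a family of smooth cubics \cite[Theorem 21.24 and Section 26]{BL+}.

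For $E\in\CC$ of class $mv$, we define its \emph{Abel-Jacobi invariant} by
\[
\Psi(E)=-\AJ\big(c_2([E]-m[\OO_Y])\big)\in J(X).
\]
It is additive, and $\Psi(\OO_Y(D-H))=\AJ(D-H^2)$. We have $\CH_0(X)=\Z$, and $\AJ$ is injective on $\CH^2(X)_{\mathrm{hom}}$. Therefore, $m$ and $\Psi(E)$ determine the class of $E$ in $K_0(X)$.

\begin{thm}[{\cite[Theorem 7.1, Proposition 8.5, Theorem 8.7]{BB+}}]\label{thm:source}
The map $\Psi\colon M_X(v)\to J(X)$ is the blow up of $\Theta_X$ in $0$, and its exceptional divisor is isomorphic to $X$. The points outside this divisor are the sheaves $\OO_Y(D-H)$.
\end{thm}

\begin{lem}\label{lem:duality}
The functor $\D(E)=E^\vee(-H)[1]$ preserves $\Ku(X)$ and $\CC$, and $\Psi(\D E)=-\Psi(E)$. Its fixed locus in $M_X(v)$ consists of $X$ and of $495$ isolated points $E_\gamma$, one for each non-zero $\gamma\in\Theta_X\cap J(X)[2]$.
\end{lem}

\begin{proof}
Serre duality shows that $\D$ preserves $\Ku(X)$. The dual of a Serre-invariant stability condition is Serre-invariant. By uniqueness, $\D$ sends semistable objects of one phase to semistable objects of one phase. Since $\D\OO_Y(D-H)=\OO_Y(H-D)$, it preserves $\CC$. We have $\D\OO_Y=\OO_Y$, and $\D$ changes the sign of $c_2$ on classes supported in codimension two. This gives the formula for $\Psi$. By Theorem \ref{thm:source}, the involution on $M_X(v)$ is the lift of $-1$.
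\end{proof}

A \emph{form} on $E\in\CC$ is an isomorphism $\varphi\colon E\to\D E$ with $\D\varphi=\pm\varphi$ under biduality. Each $E_\gamma$ is a line bundle on the smooth locus of a hyperplane section, and its form is the product pairing there. Hence all the $E_\gamma$ have the same sign.

\begin{defn}\label{def:orth}
A form with this sign is \emph{orthogonal}, and a form with the opposite sign is \emph{symplectic}. For even $\delta$, we let $N_X(\delta)\subset M_X(2v)$ be the locus of polystable objects with $\Psi(E)=\delta$ that admit an orthogonal form.
\end{defn}

\section{The moduli space of orthogonal objects}

We begin with the numerical invariants. Let $\varepsilon=1$ in the orthogonal case and $\varepsilon=-1$ in the symplectic case.

\begin{lem}\label{lem:grr}
Let $\mathfrak S$ be a connected Deligne-Mumford open substack of the stack of objects in $\CC$ of class $mv$ with a form of type $\varepsilon$. Let $\EE$ be the universal object. The K\"unneth component of $\ch(\EE)$ in $H^2(\mathfrak S)\otimes H^*(X)$ is $b\otimes u$ for some $b\in H^2(\mathfrak S,\Q)$. Moreover, $\mathfrak S$ is smooth, with
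\[
\dim\mathfrak S=\tfrac32m(m-\varepsilon),\qquad c_1(\mathfrak S)=(m-3\varepsilon)b.
\]
\end{lem}

\begin{proof}
Put $x=\ch(\EE)e^{H/2}$ and
\[
\bar v=ve^{H/2}=H-\tfrac7{24}H^3,\qquad \bar u=ue^{H/2}=2-\tfrac5{12}H^2 .
\]
As $\EE\cong\D\EE$, the class $x$ only has terms of odd complex degree. In particular, it has no component in $H^1(\mathfrak S)\otimes H^3(X)$. As $\EE$ is a family in $\Ku(X)$, its even K\"unneth components are combinations of $\bar v$ and $\bar u$. Thus $x=m\bar v+b\bar u$ modulo $H^{\geq3}(\mathfrak S)$.

Let $p$ be the projection to $\mathfrak S$. The form identifies $Rp_*(\EE^\vee\otimes\EE)[1]$ with $Rp_*(\EE\otimes\EE(H))$. The tangent complex of $\mathfrak S$ is one of the two summands defined by exchanging the factors. Since $\Ext^2$ vanishes, $\mathfrak S$ is smooth. Grothendieck-Riemann-Roch gives
\[
\ch(T_{\mathfrak S})=\frac12\int_X\big(x^2+\varepsilon'\psi^2x\big)\td(X),
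\]
where the sign $\varepsilon'$ depends only on the type and is opposite for the two types. With $\td(X)=1+H+\frac23H^2+\frac13H^3$ and $H^3=3$, we find
\[
\int\bar v^2\td(X)=3,\quad\int\bar v\bar u\td(X)=1,\quad\int\psi^2\bar v\,\td(X)=\int\psi^2\bar u\,\td(X)=-3.
\]
This gives both formulas with $\varepsilon'$ in place of $\varepsilon$. The $E_\gamma$ are isolated, so $\varepsilon'=\varepsilon$.
\end{proof}

Let $B$ be the variety of pairs consisting of a smooth cubic form and an even point. It is smooth, and it is connected by \cite{Bea86}.

\begin{prop}\label{prop:local}
The space $N_X(\delta)$ is proper of pure dimension three. It has $120$ strictly semistable points. They are singularities of type $\C^3/\{\pm1\}$, and all other points are smooth. These spaces form a proper family over $B$ that is analytically a product near each of its points.
\end{prop}

\begin{proof}
Consider the fixed locus of $\D$ in the relative moduli space over $B$. On it, $\Psi$ takes values in the points of order at most two, and is therefore locally constant. We restrict to the part with $\Psi=\delta$. Near a stable point the moduli space is smooth over $B$. So is the fixed locus, and the type of the form is locally constant there.

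Let $E=E_1\oplus E_2$ be a strictly polystable fixed point. If $\D$ exchanged the summands, we would have $\delta=0$. So both are fixed, and by Lemmas \ref{lem:120} and \ref{lem:duality}, $E$ is one of the $120$ orthogonal objects $E_\gamma\oplus E_{\gamma+\delta}$.

The form on $E$ induces an involution $\tau$ of $\Ext^1(E,E)$. It acts as $-1$ on $\Ext^1(E_i,E_i)$, because $E_i$ is an isolated fixed point. It exchanges $V=\Ext^1(E_1,E_2)\cong\C^3$ with $\Ext^1(E_2,E_1)$. We apply the \'etale slice theorem \cite{AHR20} to the quotient of the moduli stack by $\D$. It shows that the relative moduli space with its involution is locally
\[
B\times\big(\Ext^1(E,E)/\!\!/\Aut(E)\big)=B\times\Ext^1(E_1,E_1)\times\Ext^1(E_2,E_2)\times\{y\otimes z: y,z\in V\},
\]
with $\tau$ acting on the last factor by transposition. The fixed locus is $B\times\{y\otimes y\}=B\times V/\{\pm1\}$. Its points are represented by vectors fixed by $\tau$, so they are orthogonal. Hence the orthogonal objects form a union of connected components of the fixed locus. The dimension is given by Lemma \ref{lem:grr}.
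\end{proof}

\begin{prop}\label{prop:nef}
The canonical class of $N_X(\delta)$ has positive degree on every curve.
\end{prop}

\begin{proof}
By the local description above, the stack of orthogonal objects is a $\{\pm1\}$-gerbe over the orbifold $N_X(\delta)$. Lemma \ref{lem:grr} shows that its canonical class is $b$.

Consider any family as in Lemma \ref{lem:grr} over a smooth projective curve $T$. Its pushforward to $X$ has class $(b\cdot T)u$ modulo $v$. So the Bayer-Macr\`i class has degree $\lambda\,(b\cdot T)/m$, where $\lambda=-\operatorname{Im}(Z(u)/Z(v))$. This degree is positive whenever the map from $T$ to the moduli space is non-constant (\cite{BM14}, \cite[Theorem 21.25]{BL+}). It remains to see that $\lambda>0$. For this we use $X\subset M_X(v)$. By the dimension formula its points are symplectic, so $4b=c_1(X)=2H$ is positive on curves.
\end{proof}

\section{Twisted bundles on the orbifold plane}

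Let $\pi\colon\PP\to\P^2$ be the square root stack along a smooth quintic $Q$, and let $R\subset\PP$ be the divisor with $2R=\pi^*Q$. The group $\Pic(\PP)$ is freely generated by a line bundle $\OO(1)$, and
\[
\pi^*\OO_{\P^2}(1)=\OO(2),\qquad\OO(R)=\OO(5),\qquad\omega_\PP=\OO(-1).
\]
In particular, $\PP$ has no connected \'etale double cover.

A Brauer class of order at most two on $\PP$ is determined by its residue $\xi\in J(Q)[2]$, and we speak of \emph{$\xi$-twisted} sheaves. Along $R$, the inertia group acts projectively on a $\xi$-twisted bundle. Its two eigenspaces are labelled by the double cover of $Q$ defined by $\xi$; compare \cite{HKT16}. If $\xi\neq0$, the eigenspaces therefore have equal dimension, and every $\xi$-twisted sheaf has even rank.

Put $h=c_1(\OO(1))$, so that $h^2=\frac14$. An untwisted bundle of rank $r$ has \emph{slope} $s$ if $c_1=rsh$. For a twisted bundle $W$ of rank $r$, we define $\Delta(W)\in\Q$ by $\int\ch_2(\End W)=-2r^2\Delta(W)$.

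\begin{lem}\label{lem:rr}
Let $\xi\neq0$. Let $W,W'$ be $\xi$-twisted bundles, or classes in $K$-theory, of non-zero ranks $r,r'$. If $W^\vee\otimes W'$ has slope $s$, then
\[
\chi(W,W')=rr'\left(\frac{s(s+1)}8+\frac{11}{16}-\Delta(W)-\Delta(W')\right).
\]
\end{lem}

\begin{proof}
We have $\int c_2(\PP)=3-\frac12\chi_{\mathrm{top}}(Q)=8$, so $\td(\PP)=1+\frac12h+\frac{11}{16}[\mathrm{pt}]$. For an untwisted bundle $V$, let $V^\pm$ be the eigenbundles along $R$. By orbifold Riemann-Roch \cite{Kaw79},
\begin{equation}\label{eq:orr}
\chi(V)=\int_\PP\ch(V)\td(\PP)+\rho(V),
\end{equation}
where $\rho(V)$ is a linear function of $\ch(V^+)-\ch(V^-)$. For $V=W^\vee\otimes W'$, pull this difference back to the double cover defined by $\xi$. There it is the product of the corresponding differences for $W^\vee$ and $W'$. These are classes of rank zero on a curve, so their product vanishes.
\end{proof}

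For later use, note that $\chi(\OO)=1$ gives $\rho(\OO)=\frac5{16}$.

Let $\xi\neq0$, and let $\BB_0$ be the even Clifford algebra of the quadric bundle defined by $\xi$. As a sheaf on $\P^2$, it is
\[
\OO\oplus\OO(-1)\oplus\OO(-2)^{\oplus2}\ \text{ if }q(\xi)=0,\qquad
\OO\oplus\OO(-1)^{\oplus10}\oplus\OO(-2)^{\oplus5}\ \text{ if }q(\xi)=1.
\]
By \cite[Section 3.6]{Kuz08}, we have $\BB_0=\pi_*\End\Sigma_\xi$ for a $\xi$-twisted bundle $\Sigma_\xi$ of rank two or four, respectively. Moreover, $\BB_0$-modules are equivalent to $\xi$-twisted sheaves, and the standard modules $\BB_k$ correspond to the $\Sigma_\xi(k)$. The anti-involution of the Clifford algebra gives a twisted line bundle $L_\xi$ with $\Sigma_\xi\cong\Sigma_\xi^\vee\otimes L_\xi$. The \emph{slope} of a $\xi$-twisted sheaf $W$ is defined as that of $\Sigma_\xi^\vee\otimes W$.

\begin{lem}\label{lem:sigma}
The bundle $\Sigma_\xi$ is exceptional and slope-stable. We have $\Delta(\Sigma_\xi)=\frac7{32}$ in rank two, and $\Delta(\Sigma_\xi)=\frac5{16}$ in rank four.
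\end{lem}

\begin{proof}
We have $H^*(\BB_0)=\C$, so $\Sigma_\xi$ is exceptional, and Lemma \ref{lem:rr} determines $\Delta$. Ranks are even, so stability can only fail if $\Sigma_\xi$ has rank four and contains a rank two subsheaf of non-negative slope. Its determinant would give a section of $\End\Sigma_\xi(-k)$ of generic rank two, for some $k\geq0$. After multiplying with sections of $\OO(2)$, we may assume $k\in\{0,1\}$. This contradicts $H^0(\End\Sigma_\xi)=\C$ and $H^0(\End\Sigma_\xi(-1))=H^2(\End\Sigma_\xi)^\vee=0$.
\end{proof}

From now until the end of Section \ref{sec:triality}, we fix a Donagi triple $(Q,\eta,\nu)$ with $Q$ generic, and the associated pairs $(X,\delta)$ and $(C,\mu)$. We write $\Sigma_\xi^\perp$ for the category of $\xi$-twisted complexes $W$ with $\RHom(\Sigma_\xi,W)=0$.

\subsection{The cubic threefold}

\begin{prop}\label{prop:cubic}
There is a unique Fourier-Mukai equivalence $\Ku(X)\cong\Sigma_\eta^\perp$ that sends the objects of class $mv$ in $\CC$ to slope-semistable bundles of rank $4m$ and slope $-\frac12$. These bundles have $\Delta=\frac7{16}$, and stable objects go to slope-stable bundles. The duality $\D$ corresponds to $W\mapsto W^\vee\otimes L_\eta(-1)$.
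\end{prop}

\begin{proof}
Write $\Sigma=\Sigma_\eta$. In \cite[Sections 2 and 3]{BMMS12}, $\Ku(X)$ is identified with $\BB_1^\perp$. The stability condition is obtained there by tilting $\BB_0$-modules at the slope halfway between those of $\BB_0$ and $\BB_1$. After a twist, we get $\Ku(X)\cong\Sigma^\perp$, and the semistable objects of phase one are the $M[1]\in\Sigma^\perp$ that lie in a triangle
\[
F\to M\to T[-1],
\]
with $F$ zero or torsion-free and slope-semistable of slope $-\frac12$, and $T$ of finite length.

Every torsion-free slope-semistable $F'$ of slope $-\frac12$ has $\Hom(\Sigma,F')=0$ and $\Ext^2(\Sigma,F')=\Hom(F',\Sigma(-1))^\vee=0$. Therefore,
\begin{equation}\label{eq:ineq}
\chi(\Sigma,F')\leq0,\ \text{ with equality if and only if } F'\in\Sigma^\perp.
\end{equation}
On the other hand, $\chi(\Sigma,F^{\vee\vee})=\chi(\Sigma,T)+\chi(\Sigma,F^{\vee\vee}/F)$, where $F^{\vee\vee}$ is the reflexive hull. Since $\chi(\Sigma,-)$ is positive on non-zero sheaves of finite length, $M=F=F^{\vee\vee}$ is a bundle. If $F'\subset M$ is saturated of the same slope, then \eqref{eq:ineq} shows that $F'$ and $M/F'$ both lie in $\Sigma^\perp$. So stable objects are slope-stable.

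Let $w=[\Sigma]+[\Sigma(-1)]-[\mathrm{pt}]$, for a point outside $R$. Then $\chi(\Sigma,w)=1+1-2=0$, so $w$ is a class in $\Sigma^\perp$ of rank four and slope $-\frac12$. Lemma \ref{lem:rr} gives $\Delta(w)=\frac7{16}$ and $\chi(w,w)=-3$. After composing with a power of $S$ and a shift, we may thus assume that $v$ corresponds to $w$, and that $\CC$ corresponds to the bundles $M$ above.

By \cite[Corollary 1.5]{FLZ23}, the Fourier-Mukai autoequivalences of $\Ku(X)$ are generated by $\Aut(X)$, $S$ and $[1]$. As $\Aut(X)$ is trivial, the only one that preserves $\CC$ is the identity. This proves uniqueness. By Serre duality, $W\mapsto W^\vee\otimes L_\eta(-1)$ preserves $\Sigma^\perp$, and it preserves slope-semistable bundles of slope $-\frac12$. So its composition with $\D$ is the identity.
\end{proof}

\subsection{The curve of genus five}
Let $\LL W$ be the cone of $\RHom(\Sigma_\nu,W)\otimes\Sigma_\nu\to W$. It lies in $\Sigma_\nu^\perp$.

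\begin{prop}\label{prop:curve}
There is a unique Fourier-Mukai equivalence $\Phi\colon\Sigma_\nu^\perp\to\Db(C)$ with functorial isomorphisms $\RHom(W,\Sigma_\nu)\cong\RHom(\Phi W,\omega_C)$. For every $\nu$-twisted complex $W$ it satisfies
\[
\Phi\LL(W^\vee\otimes L_\nu)\cong(\Phi\LL W)^\vee\otimes\omega_C.
\]
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma_\nu$. Some equivalence $\Phi$ exists by \cite[Theorem 5.5]{Kuz08}. An object $G\in\Db(C)$ of rank $r$ has $\chi(G,G)=-4r^2$. If $r\neq0$ and $\Hom(G,G)=\C$, then $G$ is a shift of a bundle.

Define $P\in\Sigma^\perp$ by the triangle $P\to\Sigma\to\Sigma(-1)[2]$, where the second map is Serre dual to the identity. For $W\in\Sigma^\perp$, Serre duality gives $\RHom(W,\Sigma(-1))=0$, and so $\RHom(W,P)=\RHom(W,\Sigma)$. In particular,
\[
\RHom(P,P)=\C\oplus H^*(\End\Sigma(1))[-1].
\]
Lemma \ref{lem:rr} gives $\chi(P,P)=1-5=-4$, so $\Phi P$ is a shift of a line bundle. Since $\Aut(C)$ is trivial, there is a unique way to normalize $\Phi$ such that $\Phi P=\omega_C$. We also see that $H^*(\End\Sigma(1))=\C^5$, in degree zero.

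The functor $\D'(W)=\LL(W^\vee\otimes L_\nu)$ is an anti-autoequivalence of $\Sigma^\perp$. Dualizing the triangle for $P$ gives a triangle $\D'P\to\Sigma^{\oplus5}\to\Sigma(1)$. Hence
\[
\RHom(\Phi\D'P,\omega_C)=\RHom(\D'P,\Sigma)=\C^5\oplus\C[-1].
\]
As $\Phi\D'P$ is a shift of a line bundle, it must be $\OO_C$. So the composition of $\Phi\D'\Phi^{-1}$ with $G\mapsto G^\vee\otimes\omega_C$ is an autoequivalence fixing $\omega_C$, and it is the identity. Finally, $\D'\LL W=\LL(W^\vee\otimes L_\nu)$ for every $W$, because $\LL\Sigma=0$.
\end{proof}

\section{Triality}\label{sec:triality}

The goal of this section is to prove the following Theorem, for the generic triple fixed above.

\begin{thm}\label{thm:birational}
The space $N_X(\delta)$ is irreducible and birational to $\Theta/\{\pm1\}$, where $\Theta$ is a symmetric theta divisor of $\Prym(C,\mu)$.
\end{thm}

Let $E\in N_X(\delta)$ be stable, and let $M$ be the corresponding slope-stable bundle of rank eight. By Proposition \ref{prop:cubic}, it carries a non-degenerate pairing with values in $L=L_\eta(-1)$. This pairing is unique up to a scalar, and thus symmetric or skew.

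\begin{lem}\label{lem:symmetric}
The pairing is symmetric, and the two eigenspaces of $M$ along $R$ are orthogonal to each other. The bundle $\ad=\Lambda^2M\otimes L^{-1}$ has $H^*(\ad)=\C^3[-1]$.
\end{lem}

\begin{proof}
Let $V_s=\operatorname{Sym}^2M\otimes L^{-1}$ and $V_a=\Lambda^2M\otimes L^{-1}$. Then $\chi(V_s)+\chi(V_a)=\chi(M,M)=-12$. The class $[V_s]-[V_a]=\psi^2M\otimes L^{-1}$ has rank eight, $c_1=0$, and $\int\ch_2=-32\Delta(M)=-14$. The inertia group acts on it by a sign $e$. Here $e=1$ if the eigenspaces of $M$ are orthogonal to each other, and $e=-1$ if they are isotropic. By \eqref{eq:orr},
\[
\chi(V_s)-\chi(V_a)=8\cdot\tfrac{11}{16}-14+8e\cdot\tfrac5{16}=\tfrac12(5e-17).
\]
This number must be even. So $e=1$, $\chi(V_s)=-9$ and $\chi(V_a)=-3$.

Stability gives $H^2(\End M)=0$, and the Lie algebra bundle of the pairing has no sections. Its $H^1$ is the tangent space at $E$ to the fixed locus of the duality, which has dimension three by Proposition \ref{prop:local}. Hence this bundle is $V_a$, and the pairing is symmetric.
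\end{proof}

Since $\PP$ has no connected \'etale double cover, the projective orthogonal bundle $\P(M)$ comes from a torsor under $\mathrm{PSO}_8$. This group has three projective orthogonal representations of dimension eight, which are permuted by its outer automorphisms; see \cite[Sections 35 and 42]{KMRT98}. The two half-spin representations yield twisted orthogonal bundles $M'$ and $M''$ of rank eight, defined up to twists by $\OO(k)$. Their Brauer classes are $\xi$ and $\xi+\eta$ for some $\xi\in J(Q)[2]$.

Each of $M,M',M''$ determines the other two, through the two factors of its even Clifford algebra. All three have the adjoint bundle $\ad$. Since $\int\ch_2(\ad)=-48\Delta$, all three have $\Delta=\frac7{16}$.

\begin{lem}\label{lem:stable}
The bundle $M'$ is slope-semistable. If $\xi\neq0$, then it is slope-stable. The same holds for $M''$ and $\xi+\eta$.
\end{lem}

\begin{proof}
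We argue as in \cite{Ram81}, and normalize degrees such that the three bundles have degree zero. The torsor is stable in the sense of Ramanathan if and only if all non-zero isotropic subsheaves of $M$ have negative degree, and this holds. Stability is a condition on parabolic reductions, so it is invariant under automorphisms of the group. Hence non-zero isotropic subsheaves of $M'$ have negative degree as well.

Let $0\neq F\subsetneq M'$ be saturated with $\deg F\geq0$, and put $I=F\cap F^\perp$. The map $F\oplus F^\perp\to I^\perp$ has kernel $I$ and torsion cokernel. We have $\deg F^\perp=\deg F$ and $\deg I^\perp=\deg I$, so $\deg I\geq\deg F$. It follows that $I=0$, $\deg F=0$, and $M'=F\oplus F^\perp$. This proves semistability.

Suppose that $\xi\neq0$ and that such an $F$ exists. The summands have even rank, and their orientation covers are trivial. If one has rank two, its rotations give a non-zero section of $\ad$, against Lemma \ref{lem:symmetric}. If both have rank four, the torsor reduces to the image of $\mathrm{Spin}_4\times\mathrm{Spin}_4$. This group acts reducibly in all three representations, and so $M$ splits, a contradiction.
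\end{proof}

\begin{prop}\label{prop:class}
The Brauer classes of the half-spin bundles are $\nu$ and $\nu+\eta$.
\end{prop}

\begin{proof}
We first show that the coset $\xi+\langle\eta\rangle$ does not depend on $E$. Let $\widetilde Q\to Q$ be the double cover defined by $\eta$. On $R\times_Q\widetilde Q$, the bundle $\Sigma_\eta$ splits into two eigenbundles $\Sigma_\pm$ of rank one. For an $\eta$-twisted bundle $W$, the inertia-invariant part of $W\otimes\Sigma_+^{-1}$ descends to a bundle $W_+$ on $\widetilde Q$. The line bundle $\det W_+$ depends only on the class of $W$ in $K$-theory. Since $\delta$ determines $[E]\in K_0(X)$, it determines $\det M_+$.

By Lemma \ref{lem:symmetric}, the rank four bundle $M_+$ is orthogonal, with values in a line bundle $\Lambda$ independent of $E$. Its orientation cover is given by $\det M_+\otimes\Lambda^{-2}$. Let $a,c$ and $b,d$ be the half-spin spaces of the two eigenspaces of $M$ at a point of $R$. The eigenspace decompositions of the three representations are
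\begin{equation}\label{eq:triality}
(a\otimes c)\oplus(b\otimes d),\qquad(a\otimes b)\oplus(c\otimes d),\qquad(a\otimes d)\oplus(c\otimes b).
\end{equation}
Reversing both orientations exchanges $a$ with $c$ and $b$ with $d$, and thus it exchanges the two eigenspaces of $M'$. So the pullback of $\xi$ to $\widetilde Q$ is the orientation cover of $M_+$. The kernel of this pullback is $\langle\eta\rangle$, which proves the claim.

An element of $\Gamma$ that fixes $\eta$ and $\nu$ preserves $(X,\delta)$ and the equivalence of Proposition \ref{prop:cubic}. It therefore preserves $\xi+\langle\eta\rangle$. By Lemma \ref{lem:galois}, $\xi$ lies in the span of $\eta$ and $\nu$.

It remains to exclude that a half-spin bundle, say $M'$, is untwisted. As it is self-dual up to a twist, we may assume that its slope $s$ is $0$ or $-\frac12$. By \eqref{eq:triality}, its two eigenbundles are orthogonal bundles of rank four with values in the same line bundle. So $\rho(M')=0$, and \eqref{eq:orr} gives $\chi(M')=s(s+1)+2$. This forces $s=0$. Semistability gives $H^2(M')=0$, and hence $h^0(M')\geq2$. Two independent sections of a slope-semistable bundle of slope zero are generically independent. Their wedge product is a non-zero section of $\ad$, a contradiction.
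\end{proof}

From now on, $M'$ is the half-spin bundle of class $\nu$.

\begin{prop}\label{prop:G}
After a twist, $M'$ has slope zero. Then $G=\Phi\LL M'$ is a simple bundle of rank two on $C$ with $h^0(G)=2$, and it determines $E$. The line bundle $\mu'=\omega_C\otimes(\det G)^{-1}$ has order exactly two, and $G\cong G\otimes\mu'$.
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma_\nu$. The pairing on $M'$ takes values in $L_\nu(2s)$, where $s$ is the slope. So we may assume $s\in\{0,-\frac12\}$. By Lemma \ref{lem:rr},
\[
\chi(M',M')=-12,\qquad\chi(\Sigma,M')=4s(s+1)-2,\qquad\chi(M',\Sigma)=4s(s-1)-2.
\]
Now $\chi(G,G)=\chi(M',M')-\chi(\Sigma,M')\chi(M',\Sigma)$ equals $-9$ for $s=-\frac12$, and $-16$ for $s=0$. It has the form $-4r^2$. Hence $s=0$, and $G$ has rank $\pm2$.

The bundles $\Sigma$ and $M'$ are slope-stable, of equal slope and different rank. So $\Hom$ and $\Ext^2$ between them vanish in both directions, and both groups $\Ext^1$ have dimension two. Therefore, $\LL M'$ is the universal extension
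\[
0\to M'\to\LL M'\to\Sigma^{\oplus2}\to0.
\]
We obtain $\Hom(G,G)=\Hom(M',\LL M')=\C$ and
\[
\RHom(G,\omega_C)=\RHom(\LL M',\Sigma)=\C^2\oplus\C^2[-1].
\]
Thus $G$ is a simple bundle of rank two, placed in degree zero, with $h^0(G)=h^1(G)=2$. We recover $M'$ as the kernel of the evaluation map $\LL M'\to\Hom(\LL M',\Sigma)^\vee\otimes\Sigma$. The pairing on $M'$ is unique up to a scalar, and $\End M$ is the only factor of its even Clifford algebra with class $\eta$. So $G$ determines $M$, and hence $E$.

Proposition \ref{prop:curve} gives $G\cong G^\vee\otimes\omega_C\cong G\otimes\mu'$. Taking determinants, we see that $\mu'^{\otimes2}$ is trivial. Suppose that $\mu'$ itself is trivial. The deformations $M'_t$ of the twisted bundle $M'$ form a smooth space of dimension $13$. The condition $\det(\Phi\LL M'_t)\cong\omega_C$ defines a subspace of dimension at least $13-5=8$. On it, $\Phi\LL M'_t$ is self-dual with values in $\omega_C$. By Proposition \ref{prop:curve} and the reconstruction above, $M'_t$ is then self-dual. But the self-dual deformations of $M'$ have tangent space $H^1(\ad)=\C^3$, a contradiction.
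\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Let $f\colon\widetilde C\to C$ be the double cover defined by $\mu'$, with involution $\iota$. By \cite{Mum74}, the theta divisor of $\Prym(C,\mu')$ is
\[
\Theta_{\mu'}=\{F\in\Pic(\widetilde C):\Nm F\cong\omega_C,\ h^0(F)\text{ is even and positive}\},
\]
and $\iota^*$ acts on it as $-1$, for a suitable origin. It is a smooth irreducible threefold, since $Q$ is generic.

As $G$ is simple, the isomorphism $G\cong G\otimes\mu'$ can be scaled to make $G$ a module over $f_*\OO_{\widetilde C}$. So $G=f_*F$ for a line bundle $F$, which is unique up to $\iota^*$. We have $\Nm F=\det G\otimes\mu'=\omega_C$ and $h^0(F)=2$. Thus $F\in\Theta_{\mu'}$.

Let $N'$ be an irreducible component of $N_X(\delta)$. The construction of $F$ works \'etale locally in families. So $\mu'$ is constant on the stable locus of $N'$, and this locus maps to $\Theta_{\mu'}/\{\pm1\}$. The map is injective by Proposition \ref{prop:G}. Both sides have dimension three, so it is birational.

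Next, we identify $\mu'$. A general point of $\Theta_{\mu'}$ determines $M'$, and with it the classes $\eta$ and $\eta+\nu$ of the two factors of its even Clifford algebra. Let $W\subset\nu^\perp$ be the preimage of $\langle\mu'\rangle$. An element of $\Gamma$ that fixes $W$ pointwise preserves $\Phi$ and $\Theta_{\mu'}$, and therefore the coset $\eta+\langle\nu\rangle$. Lemma \ref{lem:galois} gives $\eta\in W$, that is, $\mu'=\mu$.

So every component maps birationally to $\Theta_\mu/\{\pm1\}$. Since $G$ determines $E$, there is at most one component. There is at least one by Proposition \ref{prop:local}.
\end{proof}

\section{Proof of the main theorem}

We now return to an arbitrary smooth cubic threefold.

\begin{thm}\label{thm:main}
For every smooth cubic threefold $X$ and every even $\delta$, there is a principally polarized abelian fourfold $A$ with smooth symmetric theta divisor $\Theta$ such that $N_X(\delta)\cong\Theta/\{\pm1\}$. Moreover, $A\cong\Prym(C,\mu)$ for every Donagi triple that gives rise to $(X,\delta)$.
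\end{thm}

\begin{proof}
Assume first that $(X,\delta)$ comes from a triple with $Q$ generic. By Theorem \ref{thm:birational}, $N_X(\delta)$ is birational to $\Theta_\mu/\{\pm1\}$. Both spaces only have the terminal singularities $\C^3/\{\pm1\}$. Both canonical classes are positive on every curve, by Proposition \ref{prop:nef} and by adjunction, respectively. By the negativity lemma, their pullbacks to a common resolution agree. The two projections therefore contract the same curves, and the birational map is an isomorphism.

By Proposition \ref{prop:local}, the spaces $N_X(\delta)$ form a topologically locally trivial family of orbifolds over the connected base $B$. We transport the double cover $\Theta_\mu\to\Theta_\mu/\{\pm1\}$ along a path in $B$. This shows that every $N_X(\delta)$ is the quotient of a compact complex manifold $T$ by an involution with $120$ fixed points, and that $T$ with its involution is deformation equivalent to $(\Theta_\mu,-1)$.

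The manifold $T$ is finite over a proper algebraic space, so it is Moishezon. In particular, it satisfies the Hodge decomposition, and its Albanese torus is an abelian variety. Let $a\colon T\to A$ be the Albanese map, based at a fixed point. The following properties hold for $\Theta_\mu$ and are invariant under deformation:
\begin{enumerate}
\item $\dim A=4$, and the involution acts as $-1$ on $A$;
\item the class $\theta=a_*[T]\in H^2(A,\Z)$ is unimodular, with $\theta^4=24$;
\item $c_1(\omega_T)=a^*\theta$.
\end{enumerate}
By (ii), the image $\Theta=a(T)$ is an irreducible theta divisor for a principal polarization, and $T\to\Theta$ has degree one. By (iii) and Proposition \ref{prop:nef}, this map contracts no curve, so it is finite. Irreducible theta divisors are normal \cite[Theorem 1]{EL97}. Hence $T\cong\Theta$, and $\Theta$ is smooth. By (i), it is symmetric and $N_X(\delta)\cong\Theta/\{\pm1\}$.

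Finally, $A$ and $\Prym(C,\mu)$ both vary holomorphically with the Donagi triple. They agree for generic $Q$, and such triples are dense. So they agree for all triples.
\end{proof}

\begin{cor}\label{cor:all}
Let $\Theta$ be any smooth symmetric theta divisor in a principally polarized abelian fourfold. Then $\Theta/\{\pm1\}\cong N_X(\delta)$ for some smooth cubic threefold $X$ and some even $\delta$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:izadi} and \ref{thm:main}. Two symmetric theta divisors differ by a translation of order at most two, and such a translation commutes with $-1$.
\end{proof}

\end{document}
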